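\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Local universality without moments or independence]{Local universality for roots of Kac polynomials without moments or independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_n$ be a random polynomial of degree $n$ with exchangeable coefficients, whose law is arbitrary and may change with $n$. We find all limits of its roots at scale $1/n$ around a non-real point of the unit circle, and show that the correlation measures and exponential moments always converge along with the roots. The limit is the usual Gaussian one if and only if the largest coefficient is negligible compared to the $\ell^2$-norm of the centered coefficient vector. This extends a theorem of Michelen and Yakir on i.i.d.\ coefficients with mean zero and finite variance. The main step is an overcrowding estimate which is uniform over all coefficient laws, and whose exponent has the optimal order for up to $n^{1-\eta}$ roots.
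\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let
\[
f_n(w)=\sum_{k=0}^n \xi_k\, w^k
\]
be a polynomial with random complex coefficients. In the classical Kac model most roots lie within $O(1/n)$ of the unit circle. To see them individually, choose a point $\zeta_n=e^{i\theta_n}$ and let $\cZ_n$ be the multiset of zeros of
\[
F_n(z)=f_n\big(\zeta_n(1+z/n)\big).
\]
Michelen and Yakir~\cite{MY} studied $\cZ_n$ for a fixed angle $\theta\in(0,\pi)$ and i.i.d.\ coefficients with mean zero and variance one. They proved that its correlation measures converge to those of the zero set $\cZ_G$ of
\[
G(z)=\int_0^1 e^{zt}\dd B_\C(t),\qquad K(z,w):=\E\big[G(z)\overline{G(w)}\big]=\int_0^1e^{(z+\overline w)t}\dd t ,
\]
where $B_\C$ is a standard complex Brownian motion.

Our only standing assumption is that for each $n$ the vector $(\xi_0,\dots,\xi_n)$ is \emph{exchangeable}. Its law may depend on $n$ in any way. This covers i.i.d.\ coefficients with arbitrary tails, sparse polynomials, and random permutations of a deterministic list. On the event $f_n\equiv0$ we replace $f_n$ by a uniformly random monomial $w^k$, $0\le k\le n$, so this event contributes no roots near the circle.

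\subsection{Local universality result}
Let ${\sf Conf}$ be the space of locally finite multisets in $\C$, viewed as counting measures with the vague topology, and let $\D_R=\{|z|\le R\}$. For $\Lambda=\{\lambda_j\}\in{\sf Conf}$ and $\Phi\in C_c(\C^k)$ put
\[
T_\Phi(\Lambda)=\sum_{j_1,\dots,j_k\text{ distinct}}\Phi(\lambda_{j_1},\dots,\lambda_{j_k}).
\]
The \emph{$k$-point measure} of a point process $\cZ$ is the measure $\Phi\mapsto\E\, T_\Phi(\cZ)$. We say that $\cZ_n\to\cZ$ \emph{strongly} if $\E\,\Psi(\cZ_n)\to\E\,\Psi(\cZ)$ for every Borel function $\Psi:{\sf Conf}\to\R$ which is almost surely continuous at $\cZ$ and satisfies
\begin{equation}\label{eq:growth}
|\Psi(\Lambda)|\le Ce^{\lambda\Lambda(\D_R)}\qquad\text{for some } C,\lambda,R<\infty .
\end{equation}
This includes convergence in distribution, of all $k$-point measures, and of all exponential moments of linear statistics with test functions in $C_c(\C)$. Finally, set
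\[
\mu_n=\frac1{n+1}\sum_{k=0}^n\xi_k,\qquad s_n^2=\sum_{k=0}^n|\xi_k-\mu_n|^2 .
\]

\begin{theorem}\label{thm:main}
Let the coefficients be exchangeable and let $n|\sin\theta_n|\to\infty$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\displaystyle \frac1{s_n}\Big(\max_k|\xi_k-\mu_n|+\frac{|\mu_n|}{|1-\zeta_n|}\Big)\to0$ in probability, where $1/0=\infty$.
\item $\cZ_n\to\cZ_G$ in distribution.
\item $\E\,T_\Phi(\cZ_n)\to\E\,T_\Phi(\cZ_G)$ for all $k\ge1$ and all $\Phi\in C_c(\C^k)$.
\item $\cZ_n\to\cZ_G$ strongly.
\end{enumerate}
If $|\mu_n|/(s_n|1-\zeta_n|)\to0$ in probability, they are also equivalent to the case $k=1$ of {\rm(c)}.
\end{theorem}

\noindent
For a fixed angle $\theta\in(0,\pi)$, condition (a) simply says that $\max_k|\xi_k|/s_n\to0$ in probability. For a fixed i.i.d.\ law this is a familiar condition.

\begin{corollary}\label{cor:iid}
Fix $\theta\in(0,\pi)$ and let the coefficients be i.i.d.\ copies of a non-constant complex random variable $\xi$. Then each of {\rm(b)}, {\rm(c)}, {\rm(d)}, and the case $k=1$ of {\rm(c)}, holds if and only if $x\mapsto\E\big[|\xi|^2\mathbf 1_{\{|\xi|\le x\}}\big]$ is slowly varying at infinity.
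\end{corollary}

\noindent
No centering is needed, and the variance may be infinite. The sums in~\cite{MY} run over distinct values rather than distinct indices. Such sums are continuous at simple configurations, and $\cZ_G$ is simple~\cite{MY}, so (d) covers that convention too.

\subsection{\texorpdfstring{$k$}{k}-point measures outside the Gaussian class}
We can also describe what happens when (a) fails. Let $\mathcal P$ be the set of complex sequences $p=(u,v,\beta_1,\beta_2,\dots)$ with
\[
|u|=|v|,\qquad |\beta_1|\ge|\beta_2|\ge\cdots,\qquad \sigma^2:=1-|u|^2-\sum_j|\beta_j|^2\ge0 .
\]
It is compact in the product topology. Put $A_n^2=s_n^2+|\mu_n|^2/|1-\zeta_n|^2$ and define a random element $p_n\in\mathcal P$ as follows. Take $u=\mu_n/(A_n(1-\zeta_n))$ and $v=-\zeta_n^{n+1}u$, and let $(\beta_j)$ list the numbers $(\xi_k-\mu_n)/A_n$ by decreasing modulus, with ties broken by argument, followed by zeros. Let $\kappa_n$ be the uniform measure on $\{(\zeta_n^k,k/n):0\le k\le n\}$.

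\begin{theorem}\label{thm:limits}
Let $n|\sin\theta_n|\to\infty$. Suppose that along a subsequence $\kappa_n\to\kappa$ weakly and $p_n\to p$ in distribution. Then along this subsequence $\cZ_n$ converges strongly to the zero set of
\begin{equation}\label{eq:Gp}
G_p(z)=u+ve^z+\sum_{j\ge1}\beta_j\,\omega_je^{zU_j}+\sigma G(z),
\end{equation}
where the pairs $(\omega_j,U_j)$ have law $\kappa$, and $p$, $G$ and all these pairs are independent.
\end{theorem}

\noindent
By compactness, every subsequence has a further subsequence to which the theorem applies. For fixed $\theta$, the variable $\omega_j$ is uniform on the closed group generated by $e^{i\theta}$, and $U_j$ is an independent uniform point of $[0,1]$.

\begin{corollary}\label{cor:stable}
In the setting of Corollary~\ref{cor:iid}, suppose that $\P(|\xi|>x)$ is regularly varying with index $-\alpha$. If $0<\alpha<2$ and $\theta/\pi$ is irrational, then $\cZ_n$ converges strongly to the zero set of $\sum_j\Gamma_j^{-1/\alpha}\omega_je^{zU_j}$, where $\Gamma_j$ are the arrival times of an independent unit Poisson process. If $\alpha=0$, then $\cZ_n$ converges strongly to the empty set.
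\end{corollary}

\subsection{Overcrowding}
The uniform integrability behind these results comes from the following estimate, whose constants do not depend on the law of the coefficients.

\begin{theorem}\label{thm:crowd}
There are absolute constants $C,c>0$, and for each $R\ge1$ a number $m_0(R)$, such that the following hold for all $n$ and all $\zeta_n$ on the unit circle.
\begin{enumerate}[\rm(i)]
\item For all exchangeable coefficients and all $m\ge m_0(R)$,
\[
\P\big(\cZ_n(\D_R)\ge m\big)\le e^{-cm^2\log m}+(Cm/n)^{cm}.
\]
\item For all exchangeable coefficients and all $\lambda>0$ we have $\E\, e^{\lambda\cZ_n(\D_R)}\le C(\lambda,R)$.
\item For $m_0(R)\le m\le n$ there are exchangeable coefficients with
\[
\P\big(\cZ_n(\D_R)\ge m\big)\ge\exp\big(-Cm\min\{m\log m,\log n\}\big).
\]
\end{enumerate}
\end{theorem}

\noindent
Thus for fixed $\eta>0$ and large $m\le n^{1-\eta}$, the largest possible probability of seeing at least $m$ roots is $\exp(-\Theta(m\min\{m\log m,\log n\}))$. For larger $m$, part (ii) gives superexponential decay, but we do not determine its order.

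\subsection{Real roots and other ensembles}
For real coefficients, the assumption $n|\sin\theta_n|\to\infty$ is necessary for (b). Without it, the limit along a subsequence would be symmetric about a horizontal line, and $\cZ_G$ is not. We do not classify the limits near $\pm1$. Theorem~\ref{thm:crowd} does hold there, so there too convergence in distribution implies strong convergence.

Exchangeability cannot be replaced by independence, even with mean zero, variance one and Lindeberg's condition. Let $q=(\log n)/(2n)$. With probability $1-q$ let $\xi_k$ be the $k$th coefficient of $4^{-n}(w-\zeta_n)^n$. Otherwise let it take one of two values of order $q^{-1/2}$, chosen to give mean zero and variance one. For fixed $\theta$ condition (a) holds, yet $\E\,\cZ_n(\D_1)\ge n(1-q)^{n+1}\to\infty$.

The growth allowed in~\eqref{eq:growth} is also close to optimal. With probability $1/n$, replace the coefficients by a random permutation of those of $(w-\zeta_n)^n$. This preserves (a), but $X=\cZ_n(\D_1)$ now satisfies $\E\,e^{X\log X}\ge n^{n-1}/(n+1)!\to\infty$.

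\subsection{Previous proofs and other related works}
Local universality of correlations was proved by Tao--Vu~\cite{TV}, Do--Nguyen--Vu~\cite{DNV} and Nguyen--Vu~\cite{NV} for independent coefficients with $2+\eps$ moments. These works give rates of convergence and treat variance profiles, neither of which we do. Michelen and Yakir~\cite{MY} reached two moments. We keep their plan of proving convergence in distribution first and uniform integrability second. Convergence in distribution for regularly varying profiles is due to Kabluchko, Khoruzhenko and Marynych~\cite{KKM}.

For coefficients attracted to a stable law, Ibragimov and Zeitouni~\cite{IZ} found the mean radial distribution of the roots. For trigonometric polynomials with such coefficients, Iksanov, Kabluchko and Marynych~\cite{IKM} proved local convergence in distribution of the real zeros. In the symmetric case Angst, Mansanarez, Pham and Poly~\cite{AMPP} recently obtained the mean and variance of the total number of real zeros. They too normalize by the $\ell^2$-norm of the coefficients, and they bound moments of the zero count in a randomly placed window. S\"oze~\cite{S1,S2} proved distribution-free bounds on the number of real roots, including the bound $O(\log n)$ on its mean for exchangeable coefficients; see also~\cite{DNPTV}. Tur\'an-type estimates and random swaps within pairs, both used below, already appear in~\cite{S1,S2}. The rate $e^{-cm^2\log m}$ is known for several Gaussian models~\cite{Kr,Pr}. Formula~\eqref{eq:Gp} is an analogue of Kallenberg's representation of processes with exchangeable increments~\cite{Ka}.

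The proof of uniform integrability in~\cite{MY} compares $F_n$ with one deterministic scale, and its constants depend on the law. Here the coefficients may live on many scales, and the largest ones may cancel each other. We therefore show that a function with $m$ zeros is small \emph{compared with what remains after about $m/1000$ dominant terms are removed}. The dominant terms are chosen as weighted Fekete points. Smallness is then ruled out either by counting the possible positions of these terms, or by a Fourier argument in the style of Esseen and Hal\'asz~\cite{Es,Ha}.

\section{Proof of Theorem~\ref{thm:main}}
\noindent
Write $N=n+1$, $\zeta=\zeta_n$ and $\|h\|_r=\max_{\D_r}|h|$. Entire functions carry the topology of locally uniform convergence. Constants $C,c$ are absolute unless stated otherwise. It is convenient to work with
\[
H(z)=f_n(\zeta e^{z/n}),\qquad\text{so that}\qquad F_n(z)=H\big(n\log(1+z/n)\big)\quad\text{for }|z|<n .
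\]
Conditionally on the multiset $\{a_1,\dots,a_N\}$ of coefficients, we can write
\begin{equation}\label{eq:H}
H=\sum_{i=1}^Na_ie_i,\qquad e_i(z)=\zeta^{k_i}e^{zT_i},\qquad T_i=k_i/n,
\end{equation}
where $(k_1,\dots,k_N)$ is a uniformly random ordering of $\{0,\dots,n\}$. We call $i$ a \emph{label} and $T_i$ its \emph{position}.

\subsection{Convergence in distribution}
The sub-mean value inequality gives, for any random entire function $h$,
\begin{equation}\label{eq:submean}
\E\|h\|_r^2\le(r+1)^2\sup_{z\in\D_{r+1}}\E|h(z)|^2 .
\end{equation}
Let $(\omega,U)$ have a law $\kappa$ as in Theorem~\ref{thm:limits}. Then $|\omega|=1$ and $U$ is uniform on $[0,1]$. For $l=1,2$ we have $n|1-\zeta^l|\ge n|\sin\theta_n|\to\infty$, so the geometric sum $N^{-1}\sum_k\zeta^{lk}e^{zk/n}$ tends to zero. Hence
\begin{equation}\label{eq:kappa}
\E[\omega e^{zU}]=\E[\omega^2e^{zU}]=0,\qquad \E\big[\omega e^{zU}\,\overline{\omega e^{wU}}\big]=K(z,w).
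\end{equation}
By~\eqref{eq:submean} and~\eqref{eq:kappa}, the series $W(z)=\sum_j\beta_j\omega_je^{zU_j}$ converges in mean square in each norm $\|\cdot\|_r$, and $\E\|G_p\|_r^2\le Ce^{3r}$. By Borel--Cantelli, $G_p$ is almost surely of exponential type.

\begin{lemma}\label{lem:law}
In the setting of Theorem~\ref{thm:limits}, $G_p\not\equiv0$ almost surely, and $\cZ_n\to\cZ_{G_p}$ in distribution.
\end{lemma}

\begin{proof}
The conditional law of $H/A_n$ given the multiset of coefficients is determined by $p_n$. By Skorokhod's representation and dominated convergence, we may assume that $p_n=(u_n,v_n,\beta_{n,1},\dots)$ and $p$ are deterministic.

If $\sigma>0$, then $G_p(0)$ has a density. If $\beta_1\neq0$, then given everything except $(\omega_1,U_1)$, at most one value of $U_1$ allows $G_p\equiv0$. Otherwise $G_p=u+ve^z$ with $|u|=1$. This proves the first assertion. By Hurwitz's theorem, and since $n\log(1+z/n)\to z$ locally uniformly, it remains to show that $H/A_n\to G_p$ in distribution. We have
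\[
\frac{H(z)}{A_n}=\frac{1-\zeta}{1-\zeta e^{z/n}}\big(u_n+v_ne^{zN/n}\big)+\sum_{j=1}^N\beta_{n,j}e_j(z),\qquad\sum_{j=1}^N\beta_{n,j}=0 .
\]
The first term tends to $u+ve^z$ because $n|1-\zeta|\to\infty$.

For the second term we use a coupling in the spirit of H\'ajek~\cite{Haj}. Given the i.i.d.\ pairs $(\omega_j,U_j)$, choose the ordering $(k_j)$ uniformly among the minimizers of
\[
\frac1N\sum_{j=1}^N\big(|\zeta^{k_j}-\omega_j|^2+|k_j/n-U_j|^2\big).
\]
The triples $(\omega_j,U_j,k_j)$ are exchangeable, so this ordering is uniform. The minimum is the squared Wasserstein distance between $\kappa_n$ and the empirical measure of the pairs. Both measures tend to $\kappa$ on a compact space, so the minimum tends to zero in mean. The differences $D_j=e_j(z)-\omega_je^{zU_j}$ are exchangeable, and $\sum_j\beta_{n,j}=0$, so
\[
\E\Big|\sum_j\beta_{n,j}D_j\Big|^2=\sum_j|\beta_{n,j}|^2\,\big(\E|D_1|^2-\E[D_1\overline{D_2}]\big)\le2\,\E|D_1|^2\to0
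\]
locally uniformly in $z$. By~\eqref{eq:submean} we may replace $e_j(z)$ by $\omega_je^{zU_j}$.

Choose $j_n\to\infty$ so slowly that $\sum_{j\le j_n}|\beta_{n,j}-\beta_j|^2\to0$. The sum over $j\le j_n$ then tends to $W$ in mean square. The sum over $j>j_n$ is independent of it and is tight by~\eqref{eq:submean} and Montel's theorem. Its weights satisfy $|\beta_{n,j}|\le j_n^{-1/2}$ and $\sum_{j>j_n}|\beta_{n,j}|^2\to\sigma^2$. By~\eqref{eq:kappa} and Lindeberg's theorem it converges in distribution to $\sigma G$.
\end{proof}

\noindent
The next lemma will give the necessity of condition (a). Note that $G_0=G$.

\begin{lemma}\label{lem:rigid}
Let $\kappa$ be as above and let $p$ be a random element of $\mathcal P$. Then $p=0$ almost surely in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $u=0$ almost surely, and $\cZ_{G_p}$ and $\cZ_G$ have the same $1$-point measure;
\item $\cZ_{G_p}$ and $\cZ_G$ have the same law.
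\end{enumerate}
\end{lemma}

\begin{proof}
As $x\to+\infty$ we have $K(-x,-x)\sim1/(2x)$, and
\begin{equation}\label{eq:left}
W(-x)/\sqrt{K(-x,-x)}\to0\quad\text{in probability.}
\end{equation}
Indeed, each term of the series decays exponentially, while the terms with $j>l$ together contribute variance $\E\sum_{j>l}|\beta_j|^2$ for every $x$.

(i) Let $V(z)=\E\log|G_p(z)|$. To see that $V\not\equiv-\infty$, we check that for each fixed $p$ with $u=0$,
\[
\P(\|G_p\|_1\le t)\le C\sqrt t\qquad(0<t<1).
\]
If $|\beta_1|\le\sqrt t$, this follows from the Berry--Esseen theorem for $\operatorname{Re}G_p(0)$, which has variance $1/2$. If $|\beta_1|>\sqrt t$, fix everything except $(\omega_1,U_1)$. Two values $(\omega,U)$, $(\omega',U')$ which both give $\|G_p\|_1\le t$ satisfy $|\omega-\omega'|\le 2\sqrt t$ and $|\omega U-\omega'U'|\le2\sqrt t$, by Cauchy's estimates at $0$. Hence $|U-U'|\le4\sqrt t$, and the bound follows. So $\E\log\|G_p\|_1>-\infty$. By Poisson's inequality, the mean of $\log|G_p|$ over $|z|=2$ is at least $3\log\|G_p\|_1-2\log\|G_p\|_2$, and therefore $V\not\equiv-\infty$.

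By the theorems of Fatou and Fubini, $V$ is subharmonic and $\Delta V/2\pi$ is the $1$-point measure of $\cZ_{G_p}$. For $G$ the corresponding function is $\frac12\log K(z,z)$ plus a constant. Thus $V(z)-\frac12\log K(z,z)$ is harmonic in $\C$. It is non-positive by Jensen's inequality, since $\E|G_p(z)|^2=K(z,z)$. By Liouville's theorem it equals a finite constant $c_0$.

By~\eqref{eq:left}, the variables $G_p(-x)/\sqrt{K(-x,-x)}$ converge in distribution to $\sigma G(0)$. They have second moment one, so Fatou's lemma gives $c_0\le\E\log|\sigma G(0)|$. On the other hand, take $z=0$ and average over the argument of $G(0)$. This gives
\[
c_0=\E\log|W(0)+\sigma G(0)|=\E\log\max\{|W(0)|,\sigma|G(0)|\}.
\]
So $|W(0)|\le\sigma|G(0)|$ almost surely. As $G(0)$ is independent of $(W(0),\sigma)$ and can be arbitrarily small, $W(0)=0$. Hence $\E\sum_j|\beta_j|^2=\E|W(0)|^2=0$.

(ii) For $h$ of exponential type with $h(-x)\ne0$, Hadamard's factorization around $-x$ gives
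\[
\mathcal R_x(h):=\frac{|h(0)\,h(-2x)|}{|h(-x)|^2}=\prod_{h(\lambda)=0}\Big|1-\frac{x^2}{(\lambda+x)^2}\Big| .
\]
Put $\mathcal R_x(h)=\infty$ if $h(-x)=0$. Then $\mathcal R_x$ depends only on the zeros, so $\mathcal R_x(G_p)$ and $\mathcal R_x(G)$ have the same law. The latter tends to infinity in probability, since $|G(-x)|$ is of order $x^{-1/2}$ in probability. By~\eqref{eq:left}, $G_p(-x)\to u$ in probability, so on $\{u\neq0\}$ the former tends to $|G_p(0)/u|<\infty$. Thus $u=0$ almost surely, and (i) applies.
\end{proof}

\subsection{The overcrowding bound}
In this subsection $H$ is given by~\eqref{eq:H} with deterministic $a_i$, not all zero, and $\zeta$ is any point of the unit circle. Fix $R\ge1$, let $m\le n$ be large in terms of $R$, and let $\mathcal O_m$ be the event that $H$ has at least $m$ zeros in $\D_R$. Set
\[
d=\lfloor m/1000\rfloor,\qquad\eps=m^{-m/100},\qquad\delta=m\max\{\eps,1/n\},\qquad J=\lfloor\delta^{-1/2}\rfloor,\qquad M=dJ .
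\]
Then $1\le J\le\min\{\eps^{-1/2},n/m\}$ and $M\le n/1000$. For any absolute constant $C$ and large $m$ we have $C^m(2d)!\le\eps^{-1/2}$. We use this freely.

\begin{lemma}\label{lem:crowd}
We have $\P(\mathcal O_m)\le(C/J)^{d/2}$.
\end{lemma}

\noindent
We start with the deterministic part. Write $\partial=\mathrm d/\mathrm dz$. For a polynomial $P$, the value of $P(\partial)e^{tz}$ at $z=0$ is $P(t)$. If $P$ is monic of degree $l$ with roots in $[0,2]$, then its $j$th coefficient has modulus at most $\binom lj2^{l-j}$. So for entire $h$,
\begin{equation}\label{eq:test}
|P(\partial)h(0)|\le e^2\,l!\,\max_{j\le l}\frac{|h^{(j)}(0)|}{j!}\le e^2\,l!\,\|h\|_1 .
\end{equation}
An \emph{exponential polynomial of order $q$} with frequencies $t_1,\dots,t_q$, possibly repeated, is a solution $Q$ of $\prod_j(\partial-t_j)Q=0$. The following is a perturbed form of Tijdeman's bound~\cite{Ti} on the number of zeros of such functions.

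\begin{claim}\label{cl:small}
Suppose that $H=\mu\sum_{i=1}^Ne_i+Q+g$, where $\mu\in\C$, the function $g$ is entire, and $Q$ is an exponential polynomial of order at most $2d$ with frequencies in $[0,1]$. If $\mathcal O_m$ occurs, then $\|H\|_1\le\eps^{50}\|g\|_m$.
\end{claim}

\begin{proof}
Let $\chi(z)=1-\zeta e^{z/n}$. Since $\chi\sum_ie_i=1-\zeta^Ne^{zN/n}$, we have $\chi H=\widetilde Q+\chi g$, where $\widetilde Q$ has order $q\le4d+2\le m/10$ and frequencies $t_1,\dots,t_q\in[0,2]$. Put $P_j(t)=\prod_{i\le j}(t-t_i)$. The value $\widetilde Q(z)$ is a fixed linear combination of the Hermite interpolation data of $t\mapsto e^{zt}$ at these nodes. Newton's interpolation formula therefore gives
\[
\widetilde Q(z)=\sum_{j<q}P_j(\partial)\widetilde Q(0)\cdot[t_1,\dots,t_{j+1}]e^{zt}.
\]
By the Hermite--Genocchi formula, the divided difference here has modulus at most $|z|^je^{2|z|}/j!$. With~\eqref{eq:test} this yields $\|\widetilde Q\|_m\le D\|\widetilde Q\|_1$, where $D=e^{2m+2}m^{m/10}$. Consequently
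\[
\|\chi H\|_m\le D\big(\|\chi H\|_3+2\|\chi g\|_m\big).
\]
Dividing out $m$ zeros and using the maximum principle, we also have
\[
\|\chi H\|_3\le\Big(\frac{3+R}{m-R}\Big)^m\|\chi H\|_m\le\frac{m^{-4m/5}}{D}\|\chi H\|_m .
\]
Together these give $\|\chi H\|_3\le4m^{-4m/5}\|\chi g\|_m$.

It remains to remove $\chi$. Write $\zeta=e^{i\theta}$ with $|\theta|\le\pi$. Since $(e^w-1)/w$ has no zeros in $\D_{\pi+1}$ and $m\le n$, we have $|\chi(z)|\asymp|z+in\theta|/n$ on $\D_m$. One of the circles $|z|=1$, $|z|=3$ is at distance at least $1$ from $-in\theta$, and on that circle $|\chi|\ge c\|\chi\|_m/m$. Hence $\|H\|_1\le Cm^{1-4m/5}\|g\|_m\le\eps^{50}\|g\|_m$.
\end{proof}

\noindent
We now choose the decomposition. Relabel the coefficients greedily, so that for each $j\le N/2$
\[
\ell_j:=|a_{2j-1}-a_{2j}|=\operatorname{diam}\{a_i:i\ge2j-1\}.
\]
The sequence $\ell_j$ is non-increasing; put $\ell_j=0$ for $j>N/2$. Let $I=\{1,\dots,2M\}$, let $\mu$ be the average of the $a_i$ with $i\notin I$, and let $b_i=a_i-\mu$. Then $H=H^\sharp+g$, where
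\[
H^\sharp=\mu\sum_{i=1}^Ne_i+\sum_{i\in I}b_ie_i,\qquad g=\sum_{i\notin I}b_ie_i .
\]
The size of $g$ is measured by
\begin{equation}\label{eq:rho}
\varrho^2:=\sum_{i\notin I}|b_i|^2\le\sum_{i\notin I}|a_i-a_N|^2\le2\sum_{j>M}\ell_j^2 .
\end{equation}

For a set $S$ of labels write $P_S(t)=\prod_{j\in S}(t-T_j)$. Among the $d$-element subsets of $I$, choose $S$ to maximize
\[
\prod_{i\in S}|b_i|\prod_{i,j\in S,\ i<j}|T_i-T_j|^2,\qquad\text{and put}\qquad\tau=\max_{i\in I\setminus S}|b_i|\,P_S(T_i)^2 .
\]
Ties are broken by a fixed rule. If fewer than $d$ labels in $I$ have $b_i\ne0$, we let $S$ contain all of them, so that $\tau=0$. Exchanging one element of $S$, and noting that all distances are at most one, we get
\begin{equation}\label{eq:fekete}
|b_i|\,P_{S\setminus\{i\}}(T_i)^2\ge\tau\qquad\text{for all }i\in S .
\end{equation}
The objects $H^\sharp$, $S$ and $\tau$ depend only on the positions of the labels in $I$. We need three probability estimates.

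\begin{claim}\label{cl:rest}
We have $\P(\|g\|_m>\varrho/\eps)\le J^{-d}$.
\end{claim}

\begin{proof}
The variable $g^{(l)}(0)=\sum_{i\notin I}b_i\zeta^{k_i}T_i^l$ has mean zero. Reveal the positions of the labels outside $I$ in order of decreasing $|b_i|$. Two outcomes for label $i$ can be coupled by exchanging its position with that of an unrevealed label, and this changes the sum by at most $4|b_i|$. Azuma's inequality for the real and imaginary parts gives $\P(|g^{(l)}(0)|>x\varrho)\le4e^{-x^2/64}$. Take $x=2^l\eps^{-1/2}$ and sum over $l\ge 0$. Outside an event of probability at most $\eps^m\le J^{-d}$, Taylor's formula then gives $\|g\|_m\le\eps^{-1/2}e^{2m}\varrho\le\varrho/\eps$.
\end{proof}

\begin{claim}\label{cl:count}
We have $\P\big(\tau>0,\ \|H^\sharp\|_1\le\eps^2\tau\big)\le(C/J)^{d/2}$.
\end{claim}

\begin{proof}
The probability that two labels of $I$ have positions within $\eps^m$ of each other is at most $4M^2\eps^m\le J^{-d}$. Outside this event, $\eps^{2dm}|b_i|\le\tau\le|b_i|$ for some $i\in I$. So if $\tau>0$, then $t\le\tau<2t$ for some $t$ in a deterministic set of at most $2Mm^4$ powers of two.

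Fix such a $t$, a $d$-element set $S\subset I$, and the positions of the labels in $I\setminus S$. Let $\Omega$ be the set of placements of the labels of $S$ for which
\[
\|H^\sharp\|_1\le2\eps^2t\qquad\text{and}\qquad|P_{S\setminus\{i\}}(T_i)|\ge\sqrt{t/|b_i|}\quad\text{for all }i\in S .
\]
By~\eqref{eq:fekete}, it suffices to bound the size of each such $\Omega$. Rename the labels of $S$ as $1,\dots,d$, with $|b_1|\ge\dots\ge|b_d|$.

Suppose that $T,T'\in\Omega$ agree on the labels $1,\dots,i-1$. Apply~\eqref{eq:test} to the difference of the two functions $H^\sharp$, with $P(x)=\prod_{j>i}(x-T_j)\prod_{j\ge i}(x-T_j')$. Every term but one is annihilated, and we obtain
\begin{equation}\label{eq:decode}
|b_i|\prod_{j>i}|T_i-T_j|\prod_{j\ge i}|T_i-T_j'|\le4e^2(2d)!\,\eps^2t .
\end{equation}
The first product is at least $\sqrt{t/|b_i|}$. Choose $l\ge i$ to minimize $|T_i-T_l'|$. Then $|T_i-T_j'|\ge\frac12|T_l'-T_j'|$ for all $j\ge i$, so the second product is at least
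\[
2^{-d}|T_i-T_l'|\sqrt{t/|b_l|}\ge2^{-d}|T_i-T_l'|\sqrt{t/|b_i|}.
\]
Hence~\eqref{eq:decode} gives $|T_i-T_l'|\le\eps$. Keeping $T'$ fixed, we see that given $T_1,\dots,T_{i-1}$ there are at most $d(2\eps n+1)$ choices for $T_i$. Thus $|\Omega|\le(d(2\eps n+1))^d$.

There are at least $(n/2)^d$ equally likely placements, so $\Omega$ has conditional probability at most $(4d\eps+2d/n)^d\le\delta^d\le J^{-2d}$. There are at most $\binom{2M}d\le(2eJ)^d$ choices of $S$. The probability in the claim is therefore at most
\[
J^{-d}+2Mm^4(2eJ)^dJ^{-2d}\le(C/J)^{d/2}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:fourier}
If $\varrho>0$, then $\P(\|H\|_1\le\eps^2\varrho)\le(C/J)^{d/2}$.
\end{claim}

\begin{proof}
Let $r_0=\lfloor N/(4d)\rfloor\ge2J$. For $1\le r\le r_0$, \emph{block} $r$ consists of the pairs of labels $\{2j-1,2j\}$ with $j\in B_r:=\{(r-1)d+1,\dots,rd\}$. We have $\ell_{rd}=0$ for $r>2r_0+2$, so~\eqref{eq:rho} and monotonicity give
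\[
\varrho^2\le2d\sum_{r\ge J}\ell_{rd}^2\le8d\sum_{r=J}^{r_0}\ell_{rd}^2 .
\]
Put $\eta=\varrho/\sqrt{8dJ}\ge\eps\varrho$ and $w_r=\min\{1,\ell_{rd}^2/\eta^2\}$. Then $\Sigma:=\sum_{r\le r_0}w_r\ge J$. Indeed, if $\ell_{Jd}\ge\eta$ then the first $J$ weights equal one, and otherwise the last display applies.

\smallskip\noindent\emph{Well-spread blocks.}
Call a block \emph{good} if each of its $2d$ labels $i$ satisfies $\prod_{i'\neq i}|T_i-T_{i'}|\ge10^{-6d}$, where $i'$ runs over the block. Condition on the earlier blocks and on $T_i$, and reveal the other positions in the block one at a time. Each is uniform on at least $N/2$ free points, so the conditional mean of $|T_i-T_{i'}|^{-1/2}$ is at most $\frac4N\sum_{k=1}^n\sqrt{n/k}\le8$. By Markov's inequality, the block is bad with conditional probability at most $2d\cdot8^{2d}10^{-3d}\le e^{-d}$. It follows that
\[
\E\exp\Big(d\sum_{r\text{ bad}}w_r\Big)\le\prod_{r\le r_0}(1+w_r)\le e^{\Sigma}.
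\]
So, outside an event of probability at most $e^{\Sigma-d\Sigma/2}\le e^{-dJ/4}\le(2/J)^{d/2}$, we have
\[
\Sigma':=\sum_{r\text{ good}}w_r\ge J/2 .
\]

Condition on the unordered pair of positions of every pair of labels. This determines the good blocks, and we assume that $\Sigma'\ge J/2$. Condition further on the positions of all labels outside the good blocks with $w_r>0$. Then $H=H_0+\sum_j\epsilon_jh_j$, where $H_0$ is fixed, $j$ runs over the pairs in the remaining blocks, the $\epsilon_j$ are independent uniform signs, and
\[
h_j(z)=\tfrac12(a_{2j-1}-a_{2j})\big(\zeta^ke^{zk/n}-\zeta^{k'}e^{zk'/n}\big).
\]
Here $k/n<k'/n$ are the two positions of pair $j$.

Let $\mathsf v(h)=(h^{(l)}(0)/l!)_{0\le l<2d}\in\C^{2d}=\R^{4d}$, so that $|\mathsf v(h)|\le\|h\|_1$ by Parseval's identity. For a remaining block $r$ and real numbers $y_j$, put $h=\sum_{j\in B_r}y_jh_j$. Apply~\eqref{eq:test} with the polynomial vanishing at all but one of the positions of the block. This gives $\frac12|y_j|\,\ell_{rd}\,10^{-6d}\le e^2(2d)!\,|\mathsf v(h)|$ for each $j\in B_r$. Thus the vectors $\mathsf v_j=\mathsf v(h_j)/(\eps\eta)$ satisfy
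\begin{equation}\label{eq:frame}
\Big|\sum_{j\in B_r}y_j\mathsf v_j\Big|^2\ge w_r\sum_{j\in B_r}y_j^2 .
\end{equation}

\smallskip\noindent\emph{The Fourier bound.}
If $\|H\|_1\le\eps^2\varrho$, then $X=\mathsf v(H)/(\eps\eta)$ satisfies $|X|\le1$. Let $\gamma$ be a standard Gaussian vector in $\R^{4d}$. Using $|\cos x|\le e^{-(1-\cos2x)/4}$ and then H\"older's inequality,
\[
\P(|X|\le1)\le2\,\E\, e^{-|X|^2/2}\le2\,\E\prod_j|\cos\langle\gamma,\mathsf v_j\rangle|
\le2\prod_r\Big(\E\prod_{j\in B_r}e^{-t_r(1-\cos2\langle\gamma,\mathsf v_j\rangle)}\Big)^{w_r/\Sigma'},
\]
where $t_r=\Sigma'/(4w_r)$. The function $e^{-t_r(1-\cos x)}$ is the characteristic function of a continuous-time simple random walk $Y$ at time $t_r$, and $\max_k\P(Y=k)\le Ct_r^{-1/2}$. Let $Y_j$ be independent copies of $Y$. By~\eqref{eq:frame}, the $r$th expectation above equals
\[
\E\exp\Big(-2\Big|\sum_{j\in B_r}Y_j\mathsf v_j\Big|^2\Big)\le\Big(Ct_r^{-1/2}\sum_{k\in\mathbb Z}e^{-2w_rk^2}\Big)^d\le\Big(\frac{C}{t_rw_r}\Big)^{d/2}.
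\]
Since $t_rw_r\ge J/8$ and the exponents $w_r/\Sigma'$ sum to one, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crowd}]
Interpolate $t\mapsto e^{zt}$ at the nodes $T_j$, $j\in S$, each taken twice. For $t\in[0,1]$ this writes $e^{zt}$ as a linear combination of the functions $e^{zT_j}$ and $ze^{zT_j}$, with coefficients independent of $z$, plus an error of modulus at most
\[
P_S(t)^2\,\frac{|z|^{2d}e^{|z|}}{(2d)!}\le P_S(t)^2e^{2|z|}.
\]
Use this with $t=T_i$ for each $i\in I\setminus S$. We get $\sum_{i\in I}b_ie_i=Q+g_1$, where $Q$ has order $2d$ and $\|g_1\|_m\le2Me^{2m}\tau\le\tau/\eps$.

By Claim~\ref{cl:rest} we may assume that $\|g\|_m\le\varrho/\eps$. On $\mathcal O_m$, Claim~\ref{cl:small} then gives
\[
0<\|H\|_1\le\eps^{49}(\varrho+\tau).
\]
If $\varrho\ge\eps^{10}\tau$, then $\varrho>0$ and $\|H\|_1\le\eps^2\varrho$, which is the event in Claim~\ref{cl:fourier}. If $\varrho<\eps^{10}\tau$, then $\tau>0$ and $\|H^\sharp\|_1\le\|H\|_1+\|g\|_1\le\eps^2\tau$, which is the event in Claim~\ref{cl:count}.
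\end{proof}

\subsection{Uniform integrability}
Lemma~\ref{lem:crowd} gives only exponential decay when $m$ is proportional to $n$. To obtain all exponential moments, we show that so many zeros force the coefficients to have many different magnitudes.

\begin{lemma}\label{lem:linear}
Fix $R\ge1$, $\nu\in(0,1)$ and $\lambda>0$. For all large $n$ we have $\P(\mathcal O_{\lceil\nu n\rceil})\le e^{-\lambda n}$, uniformly in $\zeta$ and in $(a_1,\dots,a_N)\neq0$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence of $n$, $\zeta$ and $(a_i)$. Let $m=\lceil\nu n\rceil$ and keep the definitions of $d$ and $\eps$. Now $\eps$ is superexponentially small in $n$. In contrast, for $k\in\{0,\dots,n\}$ and $A\subset\{0,\dots,n\}\setminus\{k\}$,
\begin{equation}\label{eq:grid}
\prod_{k'\in A}\frac{|k-k'|}n\ge\frac{k!\,(n-k)!}{n^n}\ge(2e)^{-n}.
\end{equation}
Let $b$ be the $(d+1)$st largest of the $|a_i|$. Apply Claim~\ref{cl:small} with $\mu=0$ and with $Q$ the sum of the $d$ terms with largest coefficients. On $\mathcal O_m$ it gives $\|H\|_1\le\eps^{50}Ne^mb$. So $b>0$, and by~\eqref{eq:test} every ordering in $\mathcal O_m$ satisfies
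\begin{equation}\label{eq:orth}
\Big|\sum_{i=1}^Na_i\zeta^{k_i}P(T_i)\Big|\le\eps b
\end{equation}
for all monic $P$ of degree at most $d$ with roots in $[0,1]$.

\smallskip\noindent\emph{The magnitudes follow a potential.}
Fix one ordering in $\mathcal O_m$. Let $S$ maximize $\prod_{i\in S}|a_i|\prod_{i,j\in S,\,i<j}|T_i-T_j|$ over all sets of $d$ labels, and put $\tau=\max_{i\notin S}|a_iP_S(T_i)|$. By~\eqref{eq:grid}, $\tau\ge(2e)^{-n}b$. For $i\in S$ we have
\begin{equation}\label{eq:level}
\tau\le|a_i\,P_{S\setminus\{i\}}(T_i)|\le\eps b+n^2\tau\le2n^2\tau .
\end{equation}
The lower bound comes from maximality. The upper bound is~\eqref{eq:orth} with $P=P_{S\setminus\{i\}}$, since distinct positions are at least $1/n$ apart.

Along a subsequence, $n^{-1}\sum_{i\in S}\delta_{T_i}$ converges weakly to a measure $\phi(x)\dd x$ on $[0,1]$, with $0\le\phi\le1$ and $\int\phi=\nu/1000$. Let $L(x)=\int\log|x-y|\,\phi(y)\dd y$. The positions within distance $\eta$ of $T_i$ contribute $O(\eta\log(1/\eta))$ to $n^{-1}\log|P_{S\setminus\{i\}}(T_i)|$. So weak convergence and~\eqref{eq:level} give
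\begin{equation}\label{eq:potential}
n^{-1}\log(\tau/|a_i|)=L(T_i)+o(1)\qquad\text{uniformly in }i\in S .
\end{equation}

\smallskip\noindent\emph{The potential takes many values.}
The function $L$ is absolutely continuous on $[0,1]$, and $L'(x)=\mathrm{p.v.}\int\phi(y)(x-y)^{-1}\dd y$, where the truncated integrals converge in $L^2$. Symmetrizing in $x$ and $y$ gives
\[
\int xL'(x)\phi(x)\dd x=\frac12\Big(\int\phi\Big)^2>0 .
\]
Hence the measure $\mathbf 1_{\{L'\neq0\}}\phi\dd x$ has mass $c_1>0$. Its image under $L$ has no atoms, because $L'=0$ almost everywhere on each level set of $L$. So for any integer $B$ there are $B$ bounded open intervals with disjoint closures, each of image mass greater than $c_1/(2B)$.

For large $n$, each interval contains $L(T_i)$ for at least $q=\lfloor c_1n/(2B)\rfloor$ labels $i\in S$. This gives $B$ disjoint classes of $q$ labels each. By~\eqref{eq:potential}, coefficients in different classes differ in modulus by a factor of at least two. By~\eqref{eq:level}, all of them have modulus at least $\tau$. Therefore
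\begin{equation}\label{eq:classes}
|a_i-a_j|\ge(2e)^{-n}b\qquad\text{for $i,j$ in different classes.}
\end{equation}

\smallskip\noindent\emph{Counting.}
Keep these classes fixed, return to a random ordering, and condition on the positions of all other labels. Suppose that two completions lie in $\mathcal O_m$. Subtract the corresponding sums in~\eqref{eq:orth}, with $P$ vanishing at all but one of the $qB\le d$ free positions. By~\eqref{eq:grid}, the two coefficients placed at the remaining position differ by at most $2\eps(2e)^nb<(2e)^{-n}b$. By~\eqref{eq:classes}, the two completions assign the same class to every free position. Hence
\[
\P(\mathcal O_m)\le\frac{(q!)^B}{(qB)!}=\exp\Big(-\Big(\frac{c_1}2\log B+o(1)\Big)n\Big).
\]
As $c_1$ does not depend on $B$, this is a contradiction for large $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crowd}]
Since $\cZ_n(\D_R)\le n$, only $m\le n$ matters. Taking $m_0\ge2R$, we then have $n\ge2R$, and $z\mapsto n\log(1+z/n)$ maps $\D_R$ injectively into $\D_{2R}$. Condition on the multiset of coefficients and apply Lemma~\ref{lem:crowd} with radius $2R$. As $J\ge\delta^{-1/2}/2$, we get $\P(\cZ_n(\D_R)\ge m)\le(C\delta)^{cm}$. The two possible values of $\delta$ give the two terms in (i).

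For (ii), choose $\nu\in(0,1)$ with $(C\nu)^c\le e^{-2\lambda}$. Use (i) when $m\le\nu n$ and Lemma~\ref{lem:linear} when $\nu n<m\le n$. This gives $\P(\cZ_n(\D_R)\ge m)\le2e^{-2\lambda m}$ for all $m$ large in terms of $\lambda$ and $R$.

For (iii), first permute at random the coefficients of $(w-\zeta)^m$, padded with zeros. With probability at least $N^{-m-1}$ we recover this polynomial, which suffices if $n<m^{3m}$. If $n\ge m^{3m}$, place the coefficients $\binom mj\psi_j$, $0\le j\le m$, at uniformly random distinct positions $T_j=k_j/n$, where the $\psi_j$ are independent uniform phases. Set the other coefficients to zero. With probability at least $e^{-Cm^2\log m}$ we have $|T_j-j/m|\le m^{-2m}$ and $|\psi_j\zeta^{k_j}-(-1)^j|\le m^{-2m}$ for all $j$. In that case, on $|z|=1/2$,
\[
|H(z)-(1-e^{z/m})^m|\le3\cdot2^mm^{-2m}<(4m)^{-m}\le|1-e^{z/m}|^m .
\]
By Rouch\'e's theorem $H$ has $m$ zeros in $\D_{1/2}$, so $\cZ_n(\D_1)\ge m$.
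\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Let $\Psi$ satisfy~\eqref{eq:growth} and be almost surely continuous at $\cZ_{G_p}$. By Lemma~\ref{lem:law}, $\Psi(\cZ_n)\to\Psi(\cZ_{G_p})$ in distribution. By Theorem~\ref{thm:crowd}(ii) these variables are bounded in $L^2$, so their means converge and the limiting mean is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quantity in (a) equals $(|\beta_{n,1}|+|u_n|)/\sqrt{1-|u_n|^2}$. So (a) says exactly that $p_n\to0$ in probability. By Theorem~\ref{thm:limits} and compactness, it implies (d). Clearly (d) implies (b). It also implies (c), because $T_\Phi$ is continuous on ${\sf Conf}$ and satisfies~\eqref{eq:growth}.

For the converses, take any subsequence along which $\kappa_n\to\kappa$ and $p_n\to p$ in distribution. We must show that $p=0$ almost surely. By Theorem~\ref{thm:limits}, $\cZ_n\to\cZ_{G_p}$ strongly along this subsequence. Under (b), Lemma~\ref{lem:rigid}(ii) applies at once. Under (c), every linear statistic with test function in $C_c(\C)$ has the same moments for $\cZ_{G_p}$ as for $\cZ_G$. For $\cZ_{G_p}$ it has finite exponential moments, so its two laws agree. These laws determine the law of a point process, and Lemma~\ref{lem:rigid}(ii) applies again. Finally, the extra assumption in the last sentence of the theorem gives $u=0$ almost surely. By Lemma~\ref{lem:rigid}(i), the case $k=1$ of (c) then suffices.
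\end{proof}

\noindent
For the corollaries we need three classical results on maxima and sums; see also~\cite[\S8.15]{BGT}.

\begin{fact}\label{fact:sum}
Let $Y_1,\dots,Y_N$ be i.i.d.\ copies of $Y\ge0$, where $\P(Y>0)>0$. Let $Y_{(1)}\ge Y_{(2)}\ge\cdots$ be their order statistics and $S_N$ their sum.
\begin{enumerate}[\rm(i)]
\item {\rm(O'Brien~\cite{OB})} $Y_{(1)}/S_N\to0$ in probability if and only if $\E[Y\mathbf 1_{\{Y\le x\}}]$ is slowly varying.
\item {\rm(LePage--Woodroofe--Zinn~\cite{LWZ})} If $\P(Y>x)$ is regularly varying with index $-a\in(-1,0)$, then $(Y_{(j)}/S_N)_{j\ge1}$ converges in distribution, in the product topology, to $(\Gamma_j^{-1/a}/\sum_i\Gamma_i^{-1/a})_{j\ge1}$.
\item {\rm(Darling~\cite{Da})} If $\P(Y>x)$ is slowly varying, then $Y_{(1)}/S_N\to1$ in probability.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Corollaries~\ref{cor:iid} and~\ref{cor:stable}]
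Here constants may depend on the law of $\xi$. Take $Y=|\xi|^2$, so that $S_N=s_n^2+N|\mu_n|^2$. Choose two disjoint closed disks, each containing $\xi$ with positive probability. With probability tending to one, each contains at least $cN$ coefficients. Every $\mu\in\C$ is at distance at least $c|\mu|$ from one of the disks, so on this event $s_n^2\ge cN|\mu_n|^2$. Thus $\mu_n/s_n\to0$ in probability, and $cS_N\le s_n^2\le S_N$ with probability tending to one. Condition (a) is therefore equivalent to $Y_{(1)}/S_N\to0$ in probability. Corollary~\ref{cor:iid} follows from Theorem~\ref{thm:main} and Fact~\ref{fact:sum}(i).

For Corollary~\ref{cor:stable}, the Cauchy--Schwarz inequality gives, for each $l$,
\[
\sqrt{N|\mu_n|^2/S_N}\le\sqrt{l/N}+\Big(1-\sum_{j\le l}Y_{(j)}/S_N\Big)^{1/2}.
\]
The limiting weights in Fact~\ref{fact:sum}(ii) and (iii) sum to one, so the left side tends to zero in probability. Hence $A_n^2/S_N\to1$ in probability. Every subsequential limit $p$ thus has $u=v=\sigma=0$, and $(|\beta_j|^2)$ is distributed as those limiting weights, with $a=\alpha/2$. If $\alpha=0$, then $G_p=\beta_1\omega_1e^{zU_1}$ has no zeros. If $\alpha>0$ and $\theta/\pi$ is irrational, the uniform phases $\omega_j$ absorb the arguments of the $\beta_j$, and the normalizing factor does not affect the zeros. In both cases Theorem~\ref{thm:limits} gives the stated limit.
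\end{proof}

\end{document}
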